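\documentclass[11pt,dvipsnames]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=31mm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\setlist{topsep=0.4ex,itemsep=0ex,parsep=0.4ex}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\site}{site}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\bf String Graphs: Cuttings, Crossing Numbers\\ and Localised Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a cutting theorem for curves in a surface that places no restriction on how often two curves cross. It implies that if a graph is drawn in a fixed surface so that each edge crosses at most $k$ other edges, each of them arbitrarily many times, then the graph can be redrawn with $\mathcal{O}(k)$ crossings per edge on average. Consequently, string graphs with maximum degree $\Delta$ can be drawn with $\mathcal{O}(\Delta^2)$ crossings per edge on average. Both bounds are optimal up to a constant factor.

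We also settle a conjecture of Karol, which says that every string graph in a fixed surface has a representation where the number of crossing points on the curve of a vertex $u$ is bounded by a function of the degree of $u$. This is false, even in the plane. It becomes true in every surface when the degree of $u$ is replaced by the sum of the degrees of its neighbours. Finally, we show that $2$-degenerate string graphs have exponential $p$-centred chromatic number, which answers a question of Karol.
\end{abstract}

\section{Introduction}

A \defn{string representation} of a graph $G$ in a surface $\Sigma$ assigns a simple curve $\gamma_v\subseteq\Sigma$ to each vertex $v$, so that two curves meet exactly when their vertices are adjacent. A graph with such a representation is a \defn{string graph} in $\Sigma$. Much of the difficulty of these graphs comes from the fact that two curves may cross many times. Kratochv\'{\i}l and Matou\v{s}ek~\cite{KM} showed that exponentially many crossing points are sometimes unavoidable. Despite this, string graphs have small separators~\cite{Lee}, and those in the plane are quasi-isometric to planar graphs~\cite{CCTZ,Davies}. Karol~\cite{Karol} proved that string graphs with bounded maximum degree in a fixed surface have product structure, and asked to what extent their crossings can be controlled locally.

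This paper studies two ways of removing multiple crossings. In the first, new pairs of curves are allowed to cross, and we obtain optimal bounds. In the second, the intersection graph must stay the same.

\subsection{Cuttings and Crossing Numbers}

Pach and T\'oth~\cite{PT} asked whether the crossing number of a graph equals its \defn{pair-crossing number} $p$, the minimum number of pairs of edges that cross in a drawing. No linear relation is known. The best general bound that we know of in the literature is $\mathcal{O}(p^{3/2})$, due to Sol\'e Pi~\cite{SolePi}. Kolman and Matou\v{s}ek~\cite{KolM} gave a bound that loses only a polylogarithmic factor for graphs of bounded degree.

The local version of the problem assumes that each edge crosses at most $k$ other edges. In the plane, a redrawing argument of Schaefer and \v{S}tefankovi\v{c}~\cite{SS} then gives fewer than $2^k$ crossings on each edge; see also Ackerman and Schaefer~\cite{AS}. Our main result determines the correct order of the total number of crossings.

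\begin{thm}\label{thm:crossing}
There is an absolute constant $c$ with the following property. Let $H$ be a graph drawn in a surface $\Sigma$ with Euler genus $g$. Suppose that $m$ edges are crossed, and that each of them crosses at most $k$ other edges. Then $H$ has a drawing in $\Sigma$ with at most $ck(m+gk)$ crossings.
\end{thm}

The term $km$ is optimal: take disjoint copies of $K_t$, which has crossing number $\Theta(t^4)$, with $t$ about $\sqrt{k}$. Theorem~\ref{thm:crossing} also shows that the crossing number is linear in the pair-crossing number whenever, in some drawing attaining the latter, no crossed edge has more than a constant times the average number of partners.

Karol~\cite{Karol} showed that intersection graphs of convex sets with maximum degree $\Delta$ can be drawn with at most $2\Delta^2$ crossings on each edge, and that this order is optimal. For general string graphs, a bound polynomial in $\Delta$ can be extracted from the quasi-isometry theorems, with an exponent that depends on their constants. We show that the quadratic bound holds on average for all string graphs.

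\begin{cor}\label{cor:string}
Every string graph $G$ with maximum degree at most $\Delta$ in a surface $\Sigma$ with Euler genus $g$ has a drawing in $\Sigma$ with $\mathcal{O}(\Delta^2|E(G)|+g\Delta^4)$ crossings.
\end{cor}

These results follow from a structure theorem. For a weight function $w$ and a set $A$, write $w(A):=\sum_{a\in A}w(a)$.

\begin{thm}\label{thm:cutting}
Let $G$ be a string graph in a surface $\Sigma$ with Euler genus $g$. Let $w:V(G)\to[0,1]$ satisfy $w(N[v])\le1$ for every vertex $v$. Then there is a graph $Y$ embedded in $\Sigma$, and a non-empty connected set $Y_v\subseteq V(Y)$ for each $v\in V(G)$, such that $Y_u\cap Y_v\ne\emptyset$ for every edge $uv\in E(G)$, and
\[
\sum_{y\in V(Y)}\exp\Big(\tfrac1{40}\,w(\{v:y\in Y_v\})\Big)\ \le\ 6\,w(V(G))+96g+16 .
\]
\end{thm}

If $G$ has $n$ vertices and maximum degree $\Delta\ge1$, then we may take $w\equiv1/(\Delta+1)$. Thus $G$ fits into an embedded graph with only $\mathcal{O}(n/\Delta+g+1)$ vertices, where the number of vertices used more than $t\Delta$ times decays exponentially in $t$.

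Theorem~\ref{thm:cutting} is an analogue for strings of the cutting lemma of computational geometry. Its proof follows the random sampling method of Clarkson and Shor~\cite{CS} and Chazelle and Friedman~\cite{CF}. Voronoi diagrams of disjoint connected subgraphs of a planar graph were used by Marx and Pilipczuk~\cite{MP}, and were combined with sampling by Pilipczuk, van Leeuwen and Wiese~\cite{PLW}. The obstacle in our setting is that two sampled curves can already form an arrangement of unbounded complexity. We avoid this by sampling an independent set from the hard-core distribution, and by using cells that are determined by four curves in any surface.

\subsection{Localised Representations}

Now suppose that the intersection graph must be preserved. Karol~\cite{Karol} states that every string graph in the plane has a representation in which each curve $\gamma_u$ has at most $2^{d(u)}(d(u)-1)+1$ crossing points, where $d(u)$ is the degree of $u$. He conjectures that some bound $f(d(u),g)$ holds in every surface with Euler genus $g$. Both statements are false.

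\begin{thm}\label{thm:counter}
For every $N\ge6$ there is a string graph in the plane with a vertex $u$ of degree $5$ such that $\gamma_u$ has at least $(N-7)/6$ crossing points in every string representation in the plane.
\end{thm}

The proof in~\cite{Karol} splits each curve into pieces and uses that a piece of $\gamma_u$ crosses at most $d(u)$ other pieces. However, it can cross many pieces of one neighbour. That argument does give a planar bound in terms of
\[
d_2(u):=\sum_{v\in N(u)}d(v),
\]
and the main product structure theorem of~\cite{Karol} is unaffected. We prove that the conjecture holds with this parameter.

\begin{thm}\label{thm:local}
There is a function $f$ such that every string graph in a surface $\Sigma$ with Euler genus $g$ has a string representation in $\Sigma$ in which each curve $\gamma_u$ has at most $f(d_2(u),g)$ crossing points.
\end{thm}

In particular, a string graph with maximum degree $\Delta$ has a representation with a number of crossing points per curve that is bounded in terms of $\Delta$ and $g$. This is the consequence for which the conjecture was proposed. Schaefer, Sedgwick and \v{S}tefankovi\v{c}~\cite{SSS} gave a bound in surfaces that depends on the size of the whole graph. The planar argument of~\cite{SS} uses inversion in a circle, and removing spirals and folds does not suffice even in the torus~\cite{KSSS}. Like~\cite{SSS}, we translate the problem into an equation on words. The new point is that a single edge gives an equation of bounded size, whose subword solutions correspond to redrawings.

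\subsection{Bounded Degeneracy}

A vertex-colouring is \defn{$p$-centred} if every connected subgraph either receives more than $p$ colours or has a colour that occurs exactly once. Graph classes with product structure have $p$-centred colourings with polynomially many colours~\cite{DFMS,DMW}. Karol~\cite{Karol} asked whether the same holds for string graphs with bounded degeneracy. It does not.

\begin{thm}\label{thm:centred}
For every $p\ge2$ there is a $2$-degenerate string graph in the plane for which every $p$-centred colouring uses at least $2^{\lfloor p/2\rfloor}$ colours.
\end{thm}

Section~\ref{sec:prelim} fixes our conventions. Section~\ref{sec:cells} defines the cells used in Section~\ref{sec:main} to prove Theorems~\ref{thm:crossing} and~\ref{thm:cutting} and Corollary~\ref{cor:string}. Section~\ref{sec:local} proves Theorem~\ref{thm:local}. Section~\ref{sec:examples} contains the constructions for Theorems~\ref{thm:counter} and~\ref{thm:centred}. Section~\ref{sec:conclusion} lists what remains open.

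\section{Preliminaries}\label{sec:prelim}

Graphs are finite. For a vertex $v$, let $N[v]:=N(v)\cup\{v\}$, and let $N[A]:=\bigcup_{v\in A}N[v]$. Surfaces are closed and connected unless we say otherwise, and we treat the plane as the sphere. String representations have finitely many crossing points, and no point lies on three curves. Every string graph has such a representation, with all crossings transversal~\cite{KGK,Karol}. In a \defn{drawing}, each edge is a simple arc that avoids the other vertices, there are finitely many crossings, and no three edges cross at one point.

Let $X$ be a connected graph embedded in $\Sigma$. The \defn{Euler genus of the embedding} is that of the surface obtained from a thin neighbourhood of $X$ by capping its boundary circles with disks. This number does not increase when edges are contracted or deleted, as long as the graph stays connected. For disjoint graphs in $\Sigma$, these numbers sum to at most the Euler genus of $\Sigma$; see~\cite{MT}.

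Suppose that $X$ has an edge. A \defn{corner} of $X$ is an angle between two consecutive half-edges at a vertex. The \defn{corner graph} $X^\circ$ has the corners as its vertices. For each half-edge, it has an edge that steps over this half-edge and joins the corners on its two sides. For each side of each edge of $X$, it has an edge that runs along this side and joins the corners at its two ends. Loops and parallel edges are allowed here. The graph $X^\circ$ is embedded in a thin neighbourhood of $X$.

A \defn{region} is a non-empty connected set of vertices of $X$. The corners at the vertices of a region form a connected set in $X^\circ$. A region \defn{meets} a set of corners if it contains the vertex of one of them.

\section{Voronoi Cells}\label{sec:cells}

Throughout this section, $X$ is a connected graph with at least one edge, embedded with Euler genus $g$, and $\C$ is a finite family of regions. Neighbourhoods and independent sets refer to the intersection graph of $\C$.

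Fix a vertex $x_0$ of $X$ and let $s_0:=\{x_0\}$ be an extra region, which we do not regard as a member of $\C$. Fix a linear order on $\C\cup\{s_0\}$ in which $s_0$ is last. Say that $t$ \defn{beats} $s$ at a vertex $x$ if $\dist_X(x,t)<\dist_X(x,s)$, or if these distances are equal and $t$ precedes $s$.

For each $s\in\C\cup\{s_0\}$, fix a spanning tree $T_s$ of $X$ as follows. Start with a spanning tree of $X[s]$, and join each $x\notin s$ to a neighbour that is closer to $s$, called its \defn{parent}. Also fix an orientation of a disk neighbourhood of $T_s$. These choices are made once and for all.

Let $R\subseteq\C$ be independent. Let \defn{$\site_R(x)$} be the member of $R\cup\{s_0\}$ that beats all the others at $x$, and let $V_s:=\{x:\site_R(x)=s\}$. For $s\in R$ we have $s\subseteq V_s$, since the members of $R$ are disjoint. If $x\in V_s\setminus s$, then the parent of $x$ in $T_s$ is also in $V_s$. Indeed, moving to the parent reduces the distance to $s$ by one, and reduces every other distance by at most one. So each non-empty $V_s$ induces a subtree of $T_s$.

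The \defn{tour} of $s$ is the cycle in $X^\circ$ that goes once around this subtree, in the chosen orientation. It runs along the edges of the subtree, and steps over all other half-edges at vertices of $V_s$. Every corner lies on exactly one tour. An \defn{exit} of the tour is a half-edge at a vertex of $V_s$ whose edge leads to a vertex $y\notin V_s$. Its \defn{label} is $\site_R(y)$. An exit is a \defn{break} if its label differs from that of the previous exit on the tour.

Cut each tour at its breaks, leaving tours without breaks uncut. The resulting paths and cycles are the \defn{cells} of $R$. They partition the corners of $X$ into connected sets.

\begin{lem}\label{lem:count}
Every independent set $R$ has at most $7|R|+6g+1$ cells.
\end{lem}

\begin{proof}
Let $r\le|R|+1$ be the number of tours. If $r=1$, there is one cell. Otherwise, contract each subtree to a vertex and delete all loops. This gives a connected loopless multigraph $X'$ with $r$ vertices, embedded with Euler genus $g'\le g$. Regard it as embedded in the capped surface. The half-edges at a vertex of $X'$ are the exits of the corresponding tour, in the same cyclic order.

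Each break gives a corner of $X'$ whose two edges lead to different vertices. Such a corner lies in a face of length at least $3$. All faces have length at least $2$, so by Euler's formula the number of breaks is at most
\[
\sum_{F:\,|F|\ge3}|F|\ \le\ 3\sum_F(|F|-2)\ =\ 6(r-2+g').
\]
Thus there are at most $r+6(r-2+g)\le7|R|+6g+1$ cells.
\end{proof}

The next lemma says that whether a given cell occurs depends on $R$ in a very simple way.

\begin{lem}\label{lem:describe}
There is a finite set $\mathcal{S}$ such that each $\sigma\in\mathcal{S}$ has an associated set of corners and disjoint sets $D_\sigma,K_\sigma\subseteq\C$ with the following properties:
\begin{enumerate}[(a)]
\item $D_\sigma$ is independent and $|D_\sigma|\le4$;
\item for every independent set $R$, the cells of $R$ are the sets of corners associated with those $\sigma$ that satisfy $D_\sigma\subseteq R$ and $K_\sigma\cap R=\emptyset$, and each cell arises from exactly one such $\sigma$;
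\item every region of $\C$ that meets the corners of $\sigma$ belongs to $N[D_\sigma]\cup K_\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a cell of an independent set $R_0$, lying on the tour of $s$. If the tour has no breaks, let $W$ be the whole tour. Otherwise the cell runs from a break $b_1$ to the next break $b_2$. In this case let $b_0$ be the exit before $b_1$, and let $W$ be the walk along the tour from $b_0$, past $b_1$, to $b_2$, including both $b_0$ and $b_2$.

Let $U$ be the set of ends of all edges of $X$ that $W$ runs along or steps over. Let $\rho$ be the restriction of $\site_{R_0}$ to $U$. The \defn{description} $\sigma$ of the cell consists of $s$, the walk $W$, the position of the cell in $W$, and the function $\rho$. Let $\mathcal{S}$ be the set of all descriptions, over all choices of $R_0$ and of the cell. Define $D_\sigma:=\rho(U)\setminus\{s_0\}$, and let $K_\sigma$ be the set of regions in $\C\setminus D_\sigma$ that beat $\rho(x)$ at some $x\in U$.

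All exits on $W$, except $b_0$ and $b_2$, have the same label. So $\rho$ takes at most four values, and they lie in $R_0\cup\{s_0\}$. This proves (a).

Let $R$ be independent. At each $x\in U$, the region $\rho(x)$ beats the other members of $D_\sigma\cup\{s_0\}$. Hence $\site_R$ agrees with $\rho$ on $U$ if and only if $D_\sigma\subseteq R$ and $K_\sigma\cap R=\emptyset$. Now suppose that they agree. Each step of a tour is determined by the oriented tree $T_s$ and by the sites of the two ends of the next edge. So $W$ is a walk along the tour of $s$ for $R$, with the same exits and labels as for $R_0$. Thus $\sigma$ describes a cell of $R$. Conversely, if $\sigma$ describes a cell of $R$, then $\site_R$ agrees with $\rho$ on $U$. Each cell of $R$ has exactly one description with respect to $R$, which proves (b).

Finally, suppose that $t\in\C\setminus N[D_\sigma]$ meets the cell. Then $t$ contains some $x\in U$. Either $\rho(x)=s_0$, or $\rho(x)\in D_\sigma$ is disjoint from $t$ and so misses $x$. In both cases $t$ beats $\rho(x)$ at $x$. Hence $t\in K_\sigma$, proving (c).
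\end{proof}

\section{Proofs of the Main Results}\label{sec:main}

\subsection{The Cutting Theorem}

We prove the following more precise form of Theorem~\ref{thm:cutting}.

\begin{thm}\label{thm:corners}
Let $X$ be a connected graph with at least one edge, embedded with Euler genus $g$. Let $\C$ be a finite family of regions, and let $w:\C\to[0,1]$ satisfy $w(N[t])\le1$ for all $t\in\C$. Then the corners of $X$ have a partition $\mathcal{P}$ into sets that are connected in $X^\circ$, such that
\[
\sum_{P\in\mathcal{P}}\exp\Big(\tfrac1{40}\,w(\{t\in\C:t\text{ meets }P\})\Big)\ \le\ 6\,w(\C)+96g+16 .
\]
\end{thm}

\begin{proof}
For $\lambda\in\{\frac1{10},\frac1{20}\}$ and $A\subseteq\C$, define
\[
Z_\lambda(A):=\sum_{\substack{R\subseteq A\\ R\text{ independent}}}\ \prod_{t\in R}\lambda w(t).
\]
Let $\mathbb{P}_\lambda$ be the hard-core distribution, which picks an independent set $R\subseteq\C$ with probability $\prod_{t\in R}\lambda w(t)/Z_\lambda(\C)$. For $t\in A$,
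\begin{equation}\label{eq:ratio}
\frac{Z_\lambda(A)}{Z_\lambda(A\setminus\{t\})}=1+\lambda w(t)\,\frac{Z_\lambda(A\setminus N[t])}{Z_\lambda(A\setminus\{t\})}.
\end{equation}
The right side is at most $1+\lambda w(t)\le e^{\lambda w(t)}$. Deleting regions one at a time gives
\begin{equation}\label{eq:lower}
Z_\lambda(A\setminus M)\ \ge\ e^{-\lambda w(M)}Z_\lambda(A)\qquad\text{for all }A,M\subseteq\C .
\end{equation}
By \eqref{eq:lower} and the assumption $w(N[t])\le1$, the fraction on the right of \eqref{eq:ratio} is at least $e^{-1/10}\ge0.9$. Since $1+0.9x\ge e^{3x/4}$ for $0\le x\le0.1$, the ratio in \eqref{eq:ratio} is at least $e^{3\lambda w(t)/4}$. Therefore
\begin{equation}\label{eq:upper}
Z_\lambda(\C\setminus M)\ \le\ e^{-3\lambda w(M)/4}Z_\lambda(\C)\qquad\text{for all }M\subseteq\C .
\end{equation}

Let $\mathcal{S}$ be given by Lemma~\ref{lem:describe}. For $\sigma\in\mathcal{S}$, put $M_\sigma:=N[D_\sigma]\cup K_\sigma$. Let $p_\lambda(\sigma)$ be the probability under $\mathbb{P}_\lambda$ that $D_\sigma\subseteq R$ and $K_\sigma\cap R=\emptyset$. Then
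\[
p_\lambda(\sigma)=\frac{Z_\lambda(\C\setminus M_\sigma)}{Z_\lambda(\C)}\prod_{t\in D_\sigma}\lambda w(t).
\]
Write $\pi:=\prod_{t\in D_\sigma}w(t)/10$. By \eqref{eq:upper}, \eqref{eq:lower} and $|D_\sigma|\le4$,
\[
p_{1/10}(\sigma)\le\pi\,e^{-3w(M_\sigma)/40}\qquad\text{and}\qquad p_{1/20}(\sigma)\ge\tfrac1{16}\,\pi\,e^{-2w(M_\sigma)/40}.
\]
Hence
\[
\sum_{\sigma\in\mathcal{S}}p_{1/10}(\sigma)\,e^{w(M_\sigma)/40}\ \le\ 16\sum_{\sigma\in\mathcal{S}}p_{1/20}(\sigma).
\]
By Lemma~\ref{lem:describe}(b), the sum on the right is the expected number of cells under $\mathbb{P}_{1/20}$. Under this distribution, each $t$ lies in $R$ with probability at most $w(t)/20$. So by Lemma~\ref{lem:count}, the right side is at most
\[
16\big(\tfrac7{20}w(\C)+6g+1\big)\le6w(\C)+96g+16 .
\]
By Lemma~\ref{lem:describe}(b) and (c), the left side is at least the expectation under $\mathbb{P}_{1/10}$ of the sum in the theorem, where $\mathcal{P}$ is the set of cells of $R$. So the cells of some $R$ form the required partition.
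\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutting}]
Turn a string representation into an embedded graph by placing vertices at all crossing points and ends of curves. Add edges to make this graph connected, and subdivide edges to make it simple. Call the result $X$. The vertices on each curve form a region, and the intersection graph of these regions is $G$. Apply Theorem~\ref{thm:corners}. Let $Y$ be obtained from $X^\circ$ by contracting each part of $\mathcal{P}$, and let $Y_v$ be the set of parts met by the region of $v$. Each $Y_v$ is connected, and regions with a common vertex meet a common part.
\end{proof}

\subsection{Crossing Numbers}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
From each crossed edge $e$, cut off a short uncrossed \defn{stub} at each end. Call the remaining arc $P_e$. Turn the union of these arcs into an embedded graph by placing vertices at their ends and crossings, and subdividing as needed. We redraw each component $X$ of this graph inside a thin neighbourhood of $X$. All stubs and all uncrossed edges are kept.

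Suppose that $X$ consists of $m'$ arcs and is embedded with Euler genus $g'$. Regard each arc as a region. Put $\kappa:=\min\{k+1,m'\}$, and apply Theorem~\ref{thm:corners} with $w\equiv1/\kappa$. Each end of $P_e$ is a vertex of degree one in $X$, and so has a single corner. Attach the stub at this corner. Now contract each part of $\mathcal{P}$ in $X^\circ$, obtaining an embedded graph $Y$ with the stubs attached. The parts met by $P_e$ form a connected set in $Y$ that contains the attachment points of both stubs of $e$. Choose a path $Q_e$ between these points within this set.

Thicken the vertices of $Y$ to disks and its edges to bands. Draw the paths $Q_e$ as disjoint parallel strands in each band, and as chords in each disk. Each path visits a disk at most once, and two chords cross at most once. So if a part $P$ is met by $\ell_P$ arcs, then its disk contains at most $\ell_P^2/2$ crossings. Since $x^2\le e^x$ for $x\ge0$, the number of crossings near $X$ is at most
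\[
\sum_{P\in\mathcal{P}}\frac{\ell_P^2}{2}\ \le\ 800\kappa^2\sum_{P\in\mathcal{P}}e^{\ell_P/(40\kappa)}\ \le\ 800\kappa^2\Big(\frac{6m'}{\kappa}+96g'+16\Big)\ \le\ 800\,(22\kappa m'+96g'\kappa^2).
\]
Finally, $\kappa\le2k$, the numbers $m'$ sum to $m$, and the numbers $g'$ sum to at most $g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:string}]
Place each vertex $v$ at a point of $\gamma_v$ that lies on no other curve. Draw each edge $uv$ as a simple arc in $\gamma_u\cup\gamma_v$, and then perturb these arcs slightly into general position. An edge that crosses $uv$ has an end in $N(u)\cup N(v)$. So $uv$ crosses at most $2\Delta^2$ other edges. Apply Theorem~\ref{thm:crossing}.
\end{proof}

\section{Localised Representations in Surfaces}\label{sec:local}

Let $H$ be a graph and let $\mathcal{R}$ be a set of pairs of edges of $H$. A \defn{weak realisation} of $(H,\mathcal{R})$ is a drawing of $H$ in which only pairs from $\mathcal{R}$ cross. The following theorem extends the planar result of~\cite{SS} to all surfaces, although without an explicit bound.

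\begin{thm}\label{thm:weak}
There is a non-decreasing function $h$ with the following property. Among the weak realisations of $(H,\mathcal{R})$ in a surface with Euler genus $g$, take one with the fewest crossings. Then every edge that belongs to at most $\delta$ pairs of $\mathcal{R}$ has at most $h(\delta,g)$ crossings.
\end{thm}

We first need some facts about words. Let $A$ be a finite set of \defn{colours}, with a symmetric relation called \defn{conflict}, where every colour conflicts with itself. A word over $A$ is \defn{null} if its positions have a perfect matching in which matched positions have the same colour, and interleaving pairs have non-conflicting colours. A \defn{swap} exchanges two adjacent non-conflicting letters.

\begin{lem}\label{lem:null}
A null word remains null after a swap, and after deleting two adjacent equal letters.
\end{lem}

\begin{proof}
For a swap, let each letter keep its partner. Only the interleaving of the two affected pairs changes, and their colours do not conflict. Now suppose that positions $i$ and $i+1$ have the same colour. If they are matched to each other, delete this pair. Otherwise match their partners $j$ and $j'$ to each other. Any pair that interleaves with $\{j,j'\}$ interleaved with $\{i,j\}$ or with $\{i+1,j'\}$, so its colour does not conflict with theirs.
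\end{proof}

We also use the following observation. If two words list the same occurrences of letters, and agree on the order of every two conflicting occurrences, then they are related by swaps.

A \defn{pattern} is a word $Q$ whose letters are colours or symbols $x_1,\bar x_1,\dots,x_r,\bar x_r$. For words $w_1,\dots,w_r$ over $A$, let $Q(w_1,\dots,w_r)$ be obtained by replacing $x_i$ with $w_i$, and $\bar x_i$ with the reverse of $w_i$.

Let $F$ be a compact connected surface whose boundary is a single oriented circle $C$. Let $B\subseteq C$ be a set of $q\ge2$ \defn{marks}, some of which are coloured. Let $\A$ be a finite family of coloured simple arcs in $F$. Assume that each arc meets $C$ exactly in its two ends, that all these ends are distinct points of $C\setminus B$, and that arcs with conflicting colours are disjoint. For $\A'\subseteq\A$, let $\omega(\A')$ be the word obtained by reading the coloured marks and the ends of the arcs in $\A'$ along $C$, starting from a fixed mark.

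\begin{lem}\label{lem:bundles}
Suppose that $\omega(\A)$ is null. Then for some $r\le3|A|(q-\chi(F))$ there are disjoint linearly ordered subfamilies $\A_1,\dots,\A_r$ of $\A$, with union $\A^*$, and a pattern $Q$ of length at most $q+2r$, such that:
\begin{enumerate}[(a)]
\item $\omega(\A^*)$ is null;
\item for every $\A'\subseteq\A^*$, the word $\omega(\A')$ is related by swaps to $Q(w_1,\dots,w_r)$, where $w_i$ lists the colours of the arcs in $\A'\cap\A_i$ in order.
\end{enumerate}
\end{lem}

\begin{proof}
Call the components of $C\setminus B$ \defn{intervals}. For each interval $I$, fix a lift $\tilde I$ to the universal cover of $F$. An end $y\in I$ of an arc determines a lift of this arc that starts in $\tilde I$. It finishes in a lift of some interval, called the \defn{target} of $y$. The arc is \defn{trivial} if this target is $\tilde I$. Since $F$ has boundary, its universal cover consists of polygons glued in a tree-like way. So all the lifts that we consider lie in a closed disk, and the lifted intervals lie on the boundary of this disk.

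Let $\A^*$ be the set of non-trivial arcs. Suppose that there is a trivial arc. Choose one, $\alpha$, with the fewest ends of arcs between its own two ends in their interval. If an arc of conflicting colour had an end between them, then its lift would be disjoint from that of $\alpha$. So it would be a trivial arc with both ends between those of $\alpha$, contradicting the choice of $\alpha$. Thus the ends of $\alpha$ can be made adjacent by swaps, and then deleted. By Lemma~\ref{lem:null}, $\omega(\A\setminus\{\alpha\})$ is null. Repeating this proves (a).

Say that two ends of arcs in $\A^*$ have the same \defn{type} if they lie in the same interval and have the same target. Equivalently, the arcs oriented away from these ends are homotopic with their ends kept in $C\setminus B$. Reversing arcs therefore pairs each type with an \defn{opposite} type. No type is its own opposite. Otherwise a deck transformation would exchange $\tilde I$ with a target different from $\tilde I$. Its square would fix $\tilde I$ and so be the identity, which is impossible since $\pi_1(F)$ is free.

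Let $\A_1,\dots,\A_r$ be the sets of arcs corresponding to the pairs of opposite types. For each $i$, call one of the two types \defn{positive}, and order $\A_i$ by the order of its positive ends along $C$.

Consider two ends in an interval $I$ that have conflicting colours. The lifts starting at them are disjoint. (If they are the two ends of one arc, then they give distinct lifts of a simple arc.) So the order of their finishing points along the boundary of the disk is determined by their order in $I$. This has two consequences.
\begin{itemize}
\item Order the types in $I$ by the position of their targets on the boundary of the disk, in the appropriate direction. Then sorting the ends in $I$ by type preserves the order of all conflicting pairs.
\item For each $i$, either every two conflicting arcs of $\A_i$ have the same order along $C$ at their positive and their opposite ends, or every two such arcs have reversed orders.
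\end{itemize}
Define $Q$ by going around $C$ and listing the coloured marks and, within each interval, the types in the above order. Write $x_i$ for the positive type of $\A_i$. Write $x_i$ or $\bar x_i$ for the opposite type, according to the second consequence. Then $\omega(\A')$ and $Q(w_1,\dots,w_r)$ agree on the order of all conflicting occurrences, which proves (b).

It remains to bound $r$. Fix a colour, and choose one arc of this colour from each $\A_i$ that has one. This gives $t$ disjoint, non-trivial, pairwise non-homotopic arcs. Cutting $F$ along them gives pieces with total Euler characteristic $\chi(F)+t$, and only disks contribute positively. A disk without a mark has at least three sides that come from arcs. Indeed, one such side would give a trivial arc. Two such sides would either give two homotopic arcs, or come from the same arc, in which case $F$ would have no marks. Hence $\chi(F)+t\le q+2t/3$, so $t\le3(q-\chi(F))$. Summing over the colours bounds $r$.
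\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Order $r$-tuples of words over $A$ by the subsequence relation in each coordinate. By Higman's lemma~\cite{Higman}, every set of such tuples has finitely many minimal elements. Apply this to the set of tuples that make a given pattern null. Up to renaming, there are finitely many choices of a set $A$ of at most $\delta$ colours, a conflict relation, an integer $r\le3\delta(2\delta+1+g)$, and a pattern of length at most $2\delta+2+2r$. So there is an integer $b=b(\delta,g)$ that bounds the total length of all minimal tuples for all these choices. We may take $b$ to be non-decreasing. Put $h(\delta,g):=\binom{b+\delta+1}{2}$.

Let $e$ be an edge that belongs to at most $\delta$ pairs of $\mathcal{R}$, and suppose that it has more than $h(\delta,g)$ crossings. Let $A$ be the set of edges that cross $e$. Two distinct members of $A$ conflict if they do not form a pair of $\mathcal{R}$. Let $U$ be a thin closed disk around a subarc of $e$ that contains all its crossings. Choose $U$ so that it contains no vertex, and meets the other edges in disjoint short arcs, one for each crossing of $e$. Let $F$ be the surface with the interior of $U$ removed, so $\chi(F)=1-g$.

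In $F$, each edge $a\in A$ consists of two \defn{end pieces}, leading to the ends of $a$, and some arcs with both ends on $C:=\partial U$. Let $\A$ be the family of the latter arcs, each coloured by its edge. Mark the two points of $e\cap C$ without a colour. Mark each point where an end piece meets $C$ with the colour of its edge. So $q\le2\delta+2$. The short arcs in $U$ show that $\omega(\A)$ is null.

Apply Lemma~\ref{lem:bundles}. The colour sequences of $\A_1,\dots,\A_r$ make $Q$ null. By the choice of $b$, they have subsequences of total length at most $b$ that also make $Q$ null. So there is a family $\A'\subseteq\A$ of at most $b$ arcs for which $\omega(\A')$ is null.

Delete the arcs of $\A\setminus\A'$, and erase the drawing inside $U$. Identify $U$ with a convex disk. Draw one chord for each pair in a matching that shows that $\omega(\A')$ is null, and one more chord to reconnect $e$. Chords with conflicting colours are disjoint. For each $a\in A$, the end pieces, remaining arcs and chords of colour $a$ form a compact $1$-manifold whose boundary consists of the two ends of $a$. Use the component that joins these ends as the new edge $a$, and discard the other components.

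The result is a weak realisation of $(H,\mathcal{R})$. It has no new crossings outside $U$. Inside $U$ there are at most $b+\delta+1$ chords, and hence at most $h(\delta,g)$ crossings. So the total number of crossings has decreased, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We use the standard reduction to weak realisations; see~\cite{SS,Karol}. Take a string representation of $G$, and choose one point of $\gamma_u\cap\gamma_v$ for each edge $uv$. Let $H$ be the drawn graph whose vertices are the chosen points and the ends of the curves, and whose edges are the pieces of the curves between them. Each curve $\gamma_u$ becomes a path $P_u$ with $d(u)+1$ edges. Let $\mathcal{R}$ consist of all pairs formed by an edge of $P_u$ and an edge of $P_v$, where $uv\in E(G)$. The given drawing is a weak realisation of $(H,\mathcal{R})$.

In every weak realisation, the paths $P_u$ are simple curves that form a string representation of $G$. Each edge of $P_u$ belongs to $\sum_{v\in N(u)}(d(v)+1)\le2d_2(u)$ pairs of $\mathcal{R}$. By Theorem~\ref{thm:weak}, there is a weak realisation in which every $P_u$ has at most $(d(u)+1)\,h(2d_2(u),g)+d(u)$ points in common with the other paths. Since $d(u)\le d_2(u)$, the theorem follows.
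\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Degree Alone Does Not Suffice}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $G$ consist of an induced cycle $(u,z_0,z_1,\dots,z_{3N+3})$ and three pairwise non-adjacent vertices $v_0,v_1,v_2$. Each $v_j$ is adjacent to $u$, and to every $z_{3i}$ with $1\le i\le N$ and $i\equiv j\pmod3$. So $d(u)=5$.

To represent $G$, draw $z_0,\dots,z_{3N+3}$ as a chain of short curves along the positive $x$-axis. Draw $v_0,v_1,v_2$ as three disjoint parallel spirals around the origin, which take turns to cross the chain at $z_3,z_6,\dots,z_{3N}$. Let $u$ start on $z_0$, pass through the origin, follow the negative $x$-axis across the spirals, and return around the outside to $z_{3N+3}$.

Now consider any representation in the plane, and let $c$ be the number of crossing points on $\gamma_u$. Choose one subarc of each curve of the induced cycle, such that consecutive subarcs meet and no subarc can be shortened. These subarcs form a simple closed curve $\Gamma$. For $j\in\{0,1,2\}$, let $B_j$ be the union of $\gamma_{v_j}$ and the curves of its neighbours $z_{3i}$. The sets $B_0,B_1,B_2$ are connected and pairwise disjoint.

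For $1\le i\le N$, the curve of $z_{3i}$ meets $\Gamma$ only in the interior of the part of $\Gamma$ formed by $z_{3i-1}$, $z_{3i}$ and $z_{3i+1}$. So there are disjoint closed subarcs $J_1,\dots,J_N$ of $\Gamma$, in this order, such that $J_i$ meets $B_j$ exactly when $i\equiv j\pmod 3$. Apart from these subarcs, the sets $B_j$ meet $\Gamma$ in at most $c$ points, all between $J_N$ and $J_1$. Contract each $J_i$ to a point $t_i$. Regard the image of each $B_j$ as a plane graph whose vertices include its points on $\Gamma$, and take a spanning tree of it.

The three trees divide $\Gamma$ into $n$ edges, where $N\le n\le N+c$. Together with $\Gamma$ they form a connected plane graph. By Euler's formula, it has $n-1$ faces. Orient $\Gamma$, and label an edge of $\Gamma$ that goes from tree $j$ to tree $j'$ by $j'-j\in\mathbb{Z}_3$. The $N-1$ edges $t_it_{i+1}$ have label $1$. Call the other edges of $\Gamma$ \defn{irregular}; there are at most $c+1$ of them.

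Each face is incident with an edge of $\Gamma$. Since the face lies on one side of $\Gamma$, its boundary walk traverses all such edges in the same direction, and so their labels sum to $0$. Thus each face has an irregular edge, or has at least three of the edges $t_it_{i+1}$. Each edge lies on two faces, so
\[
N-1\ \le\ n-1\ \le\ \tfrac23(N-1)+2(c+1).
\]
Hence $c\ge(N-7)/6$.
\end{proof}

\subsection{Centred Colourings}

The next proof forces an order on the vertices by taking many copies of each one. This idea comes from the lower bounds in~\cite{GKRSS,DFMS}.

\begin{proof}[Proof of Theorem~\ref{thm:centred}]
Let $h:=\lfloor p/2\rfloor$. Let $T$ be the complete binary tree with $2^h$ leaves, with its vertices numbered $1,\dots,n$ in post-order. Put $N:=2^{hn}+1$. The vertices of $G$ are the sequences over $\{1,\dots,N\}$ of length between $1$ and $n$. A sequence $x$ of length $i$ is adjacent to a sequence $y$ of length $j>i$ if $x$ is a prefix of $y$ and $i$ is a child of $j$ in $T$. Each sequence has at most two shorter neighbours, so $G$ is $2$-degenerate.

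We now represent $G$. For $0\le i\le n$, let $S_i$ be the set of vertices of $T$ that are at most $i$ and have no parent that is at most $i$. If $i+1$ is not a leaf, then its children are the two largest elements of $S_i$. To each sequence $x$ of length $i$ we assign a rectangle $B_x$, starting with an arbitrary rectangle for the empty sequence. The curves of the prefixes of $x$ with lengths in $S_i$ will cross $B_x$ as vertical segments, ordered from left to right by the lengths of these prefixes. The curves of the other prefixes will avoid $B_x$.

Given $B_x$ with $i<n$, choose $N$ disjoint horizontal strips in it, one for each extension $y$ of $x$ by a single entry. Draw $\gamma_y$ inside its strip as follows.
\begin{itemize}
\item If $i+1$ is a leaf, then $\gamma_y$ is a vertical segment to the right of all existing segments.
\item Otherwise $\gamma_y$ is L-shaped. Its vertical part lies immediately to the left of the last two segments, and its horizontal part, near the bottom of the strip, crosses these two segments.
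\end{itemize}
Let $B_y$ be a rectangle in the strip that extends from the left side of $B_x$ to just beyond the vertical part of $\gamma_y$. Choose it to be crossed by this vertical part and to avoid the horizontal part. This maintains the stated property, and the resulting curves represent $G$.

Suppose that $G$ has a $p$-centred colouring with fewer than $2^h$ colours. Working from long sequences to short ones, assign a list of colours to each sequence. A sequence of length $n$ gets the list consisting of its own colour. For a shorter sequence $x$, two of its $N$ extensions have the same list, since $N>2^{hn}$. Select two such extensions, and give $x$ its own colour (if $x$ is non-empty) followed by their common list. Say that a sequence is \defn{selected} if it is reached from the empty sequence through selected extensions. All selected sequences of length $i$ then have the same colour $c_i$.

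There are two leaves $i<j$ of $T$ with $c_i=c_j$. The path $P$ between them in $T$ has at most $2h+1$ vertices, and $i$ is the smallest of them. Take two selected sequences of length $n$ whose longest common prefix has length $i$. Their prefixes with lengths in $P$ form two copies of $P$ that share exactly one vertex, namely the prefix of length $i$. This subgraph is connected, has at most $2h\le p$ colours, and contains each of its colours at least twice. This is a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our results leave several natural problems open. Theorem~\ref{thm:crossing} uses the maximum number of edges crossed by an edge. Replacing this maximum by the average would show that the crossing number is linear in the pair-crossing number for all graphs, which we have not proved. The theorem also bounds only the total number of crossings. Is there always a drawing with $\mathcal{O}_g(k)$ crossings on every edge? Our proof of Theorem~\ref{thm:weak} gives no explicit function $h$. Can $h(\delta,g)$ be taken to be $2^{\mathcal{O}_g(\delta)}$, as in the plane?

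Finally, Theorem~\ref{thm:centred} shows that no structural description of string graphs with bounded degeneracy can have all the consequences of product structure. It does not decide Karol's question of whether these graphs have bounded queue number.

\end{document}
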